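\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Insignificant limit singularities]{Insignificant limit singularities need not be cohomologically insignificant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
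\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
In every dimension, we construct a projective degeneration which is not
cohomologically insignificant although its central fiber has only one singular
point, a Gorenstein insignificant limit singularity in the sense of Mumford and Shah.
This disproves a conjecture of Dolgachev and answers a question of Steenbrink.
We also prove the conjecture for convenient Newton non-degenerate hypersurface
singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro_section}

When a family of smooth curves acquires a node, only rational curves lie over the node
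in a resolution of the total space. Mumford proposed to single out the singularities
which behave in this way. A smoothable singularity $x\in X$ is an
\emph{insignificant limit singularity} if, for every one-parameter deformation,
all exceptional divisors over $x$ are birationally ruled
(see Definition \ref{insig_dfn}). Shah \cite{Shah} gave a list of such surface
singularities and studied the mixed Hodge structures of the corresponding degenerations.
Following this work, Dolgachev \cite{Dol} called a degeneration
\emph{cohomologically insignificant} if the specialization map is an isomorphism on the
Hodge components of type $(p,q)$ with $pq=0$ (see Definition \ref{coh_dfn}).
He expected that the birational condition implies the cohomological one.

\begin{conjecture}[{Dolgachev \cite{Dol}, see also \cite{Ste}}]\label{dol_conj}
A degeneration whose central fiber is reduced and has only insignificant limit
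singularities is cohomologically insignificant.
\end{conjecture}

Steenbrink \cite{Ste} proved that a degeneration is cohomologically insignificant if its
central fiber has what are now called Du Bois singularities, and he asked the following.

\begin{question}[{Steenbrink \cite{Ste}}]\label{ste_q}
Is every insignificant limit singularity Du Bois?
\end{question}

The singularities on Shah's list are semi-log-canonical in the sense of \cite{KSB}.
By the theorem of Koll\'ar and Kov\'acs \cite{KK}, \cite[\S 6.2]{SingBook},
semi-log-canonical singularities are Du Bois, so Conjecture \ref{dol_conj} holds for them
in all dimensions. See \cite{KL} for a recent account and for refinements.

In this article, we show that the conjecture fails in every dimension, even for isolated
Gorenstein singularities. We also prove it for a large class of hypersurface
singularities (for the terminology, see Section \ref{newton_section}).

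\begin{thm}[Main Theorem]\label{mainthm}
Let $n$ be a positive integer.
\begin{enumerate}
\item\label{mainthm1}
There is a degeneration $\sX\to\Delta$ of smooth projective $n$-folds with the following
properties.
\begin{itemize}
\item
The central fiber $X_0$ is reduced and Gorenstein, and it has exactly one singular
point $x$. This point is an insignificant limit singularity.
\item
We have $\Gr_F^0H^n(X_0,\C)=0$, while $H^n(X_t,\sO_{X_t})\neq 0$ for $t\neq 0$.
\item
If $n\geq 2$, then $X_0$ is normal and $X_t$ has trivial canonical bundle for $t\neq 0$.
\end{itemize}
In particular, the degeneration is not cohomologically insignificant, and $x\in X_0$ is
neither Du Bois nor semi-log-canonical.
\item\label{mainthm2}
If a convenient Newton non-degenerate hypersurface singularity of dimension $n$ is
insignificant, then it is semi-log-canonical. Hence Conjecture \ref{dol_conj} holds
when all singular points of the central fiber are hypersurface singularities of this kind.
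\end{enumerate}
\end{thm}

\begin{remark}\label{variant_rmk}
One may vary the definition of insignificance by testing only smoothings, or by asking
that the divisors be uniruled instead of ruled. Theorem \ref{mainthm} holds for all of
these variants. In \eqref{mainthm1} we prove ruledness for every one-parameter
deformation. In \eqref{mainthm2} we show that a singularity which is not
semi-log-canonical has a smoothing with a divisor of positive geometric genus.
\end{remark}

\begin{remark}\label{open_rmk}
The singularities in \eqref{mainthm1} are cyclic quotients of complete intersections.
We do not settle Conjecture \ref{dol_conj} for arbitrary hypersurface singularities.
\end{remark}

The idea of the proof of Theorem \ref{mainthm} \eqref{mainthm1} is as follows.
Ruled components of a semistable model carry no holomorphic $n$-forms. However, they can
contribute to $\Gr_F^0H^n$ through the way in which they meet. For a typical singularity,
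one can perturb the deformation so that such a configuration is replaced by a non-ruled
divisor. This is what happens in Theorem \ref{mainthm} \eqref{mainthm2}.
We look for singularities whose deformations are too constrained for this.

We take the cone over a smooth hyperplane section $\Sigma$ of a singular variety $V$
with ruled components and with $H^n(V,\sO_V)\neq 0$. For a suitable embedding of $V$,
the only deformation of the cone in negative degree is the one given by Pinkham's
method of sweeping out the cone \cite{Pin}. We show that \emph{every} one-parameter
deformation then has a modification whose central fiber is either the blown-up cone,
or the blown-up cone glued to $V$ along $\Sigma$. This reduces the insignificance of the
cone to that of the singular points of $V$. For $n\geq 3$ these points are again cones
of the same kind, and we repeat the argument. Finally, we degenerate a smoothing of $V$ to
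the projective cone over $\Sigma$.

Our computation of first order deformations follows Schlessinger \cite{Sch} for
$n\geq 3$ and Wahl \cite{Wah87, Wah97} for $n\leq 2$. The closest earlier examples
known to us are the du Val curves studied by Arbarello and Bruno \cite{AB} for a different
purpose. These are canonical curves on rational surfaces with an elliptic singularity,
and the general one of odd genus at least $13$ has Wahl map of corank one.

We work over $\C$. A \emph{variety} is reduced but may be reducible. An irreducible
variety is \emph{ruled} if it is birational to $\pr^1\times T$ for some variety $T$.
A graded $\C$-algebra is \emph{standard} if it is generated by finitely many elements
of degree one. For a graded module $M$, we put $M^{(D)}:=\bigoplus_kM_{kD}$, where
$M_{kD}$ is placed in degree $k$.

\section{Preliminaries}\label{prelim_section}

We fix the two notions of insignificance and give some criteria for ruledness.

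\begin{definition}\label{insig_dfn}
Let $x$ be a closed point of a variety $X$ of pure dimension $n\geq 1$.
\begin{enumerate}
\item
A \emph{one-parameter deformation} of $x\in X$ is a complete Noetherian local ring $R$,
flat over $\C[[t]]$, together with an isomorphism $R/tR\simeq\hat{\sO}_{X,x}$.
Such a ring is reduced, excellent and of pure dimension $n+1$.
It is a \emph{smoothing} if $R[1/t]$ is regular. If a smoothing exists, then $x\in X$ is
a \emph{limit singularity}.
\item
For a morphism $Y\to\Spec R$, the \emph{central fiber} $Y_0$ is the subscheme $(t=0)$,
and the \emph{closed fiber} is the fiber over the closed point of $\Spec R$.
A \emph{divisor over $R$} is an $n$-dimensional irreducible component of the closed fiber
of a proper birational morphism $Y\to\Spec R$ with $Y$ normal. It is a proper variety
over $\C$.
\item
The point $x\in X$ is \emph{insignificant} if, for every one-parameter deformation $R$
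of $x\in X$, every divisor over $R$ is ruled.
\end{enumerate}
\end{definition}

Completion of an excellent local base preserves normality and does not change the closed
fiber. Thus the definition covers algebraic and convergent deformations, together with
all their base changes.

\begin{definition}[{\cite{Dol}}]\label{coh_dfn}
A \emph{degeneration} is a flat projective morphism $\sX\to\Delta$ to a disc which is
smooth over $\Delta\setminus\{0\}$. It is \emph{cohomologically insignificant} if, for
every $i$, the specialization map from $H^i(X_0)$ to the limit mixed Hodge structure
$H^i_{\lim}$ is an isomorphism on all components of type $(p,q)$ with $pq=0$.
\end{definition}

Recall that $\dim\Gr^0_FH^i_{\lim}=h^i(X_t,\sO_{X_t})$ for $t\neq 0$.
We use the following two known results.

\begin{thm}[{\cite{Ste}, \cite{KK}, \cite[\S 6.2]{SingBook}}]\label{DB_thm}
Semi-log-canonical singularities are Du Bois. A degeneration whose central fiber is
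Du Bois is cohomologically insignificant.
\end{thm}

\begin{thm}[{\cite{Abh}, \cite[Theorem VI.1.2]{RatBook}}]\label{abh_thm}
Let $Y\to Z$ be a proper birational morphism of excellent schemes with $Y$ normal.
Let $E\subset Y$ be a prime divisor whose generic point maps to $\zeta\in Z$.
If $\sO_{Z,\zeta}$ is regular of dimension at least $2$, then the function field of $E$
is a simple transcendental extension of a field containing the residue field $k(\zeta)$.
\end{thm}

\begin{lemma}\label{ruled_lem}
Let $R$ be a one-parameter deformation and let $\sZ\to\Spec R$ be a proper birational
morphism with $\sZ$ reduced. Let $E$ be a divisor over $R$ and let $\zeta\in\sZ$ be the
center of the corresponding valuation. Then $E$ is ruled in each of the following cases.
\begin{enumerate}
\item\label{ruled_lem1}
$\sO_{\sZ,\zeta}$ is regular of dimension at least $2$.
\item\label{ruled_lem2}
$\sO_{\sZ,\zeta}\simeq O/(ab-\varepsilon t^k)$, where $O$ is an excellent regular local
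ring, $a,b,t$ are part of a regular system of parameters of $O$, $\varepsilon$ is a unit
and $k\geq 1$.
\item\label{ruled_lem3}
$\zeta$ is a closed point and $\hat{\sO}_{\sZ_0,\zeta}$ is the completed local ring of an
insignificant point.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to the normalized graph, we may assume that the model $Y$ containing $E$
dominates $\sZ$. Then \eqref{ruled_lem1} is Theorem \ref{abh_thm}.
In case \eqref{ruled_lem3}, the ring $\hat{\sO}_{\sZ,\zeta}$ is a one-parameter deformation
of an insignificant point, and $E$ is a divisor over it.

We prove \eqref{ruled_lem2} by induction on $k$. If $k=1$, then \eqref{ruled_lem1}
applies. Let $k\geq 2$ and blow up the ideal $(a,b,t)$ of $\sO_{\sZ,\zeta}$.
The exceptional divisor is the conic over $O/(a,b,t)$ given by $AB=\varepsilon T^2$ if
$k=2$, and by $AB=0$ if $k\geq 3$. It is a Cartier divisor, so the blow-up is regular at
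its regular points. The new center $\zeta'$ of $E$ lies on this conic.
If $\zeta'$ is a generic point of the conic, then $\C(E)=k(\zeta')$ is a simple
transcendental extension of $k(\zeta)$. If $\zeta'$ is any other regular point of the
conic, then Theorem \ref{abh_thm} applies. In the remaining case, $k\geq 3$ and $\zeta'$
lies on $A=B=0$. There the blow-up has the equation $(a/t)(b/t)=\varepsilon t^{k-2}$, and
we conclude by induction.
\end{proof}

\begin{remark}\label{bc_rmk}
Let $n=2$ and $R':=R[t^{1/k}]$. If all divisors over $R'$ are ruled, then so are all
divisors over $R$. Indeed, the normalization of $Y\times_RR'$ is finite over $Y$.
Hence a divisor over $R$ is dominated by a divisor over $R'$, and a uniruled complex
surface is ruled.
\end{remark}

\begin{example}\label{basic_ex}
\begin{enumerate}
\item\label{basic_ex1}
Smooth points are insignificant by Lemma \ref{ruled_lem} \eqref{ruled_lem1}.
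\item\label{basic_ex2}
A node of a curve is insignificant. Here $R\simeq\C[[t,a,b]]/(ab-s)$ with
$s\in t\C[[t]]$. If $s\neq 0$, we use Lemma \ref{ruled_lem} \eqref{ruled_lem2}.
If $s=0$, the normalization of $R$ is regular.
\item\label{basic_ex3}
Du Val singularities are insignificant (cf.\ \cite{Shah}). After a finite base change,
a one-parameter deformation has a simultaneous resolution \cite{Art}. This is a regular
scheme of dimension $3$ with closed fiber of dimension $1$. Thus we can apply
Lemma \ref{ruled_lem} \eqref{ruled_lem1} and Remark \ref{bc_rmk}.
\end{enumerate}
\end{example}

\section{Insignificant cones}\label{cone_section}

In this section, we write $y=(y_1,\dots,y_N)$. Let $f_1,\dots,f_l\in\C[y,z]$ be
homogeneous polynomials of degrees $d_1,\dots,d_l$, and set
\[
B:=\C[y,z]/(f_1,\dots,f_l),\quad A:=B/zB,\quad V:=\Proj B,\quad \Sigma:=\Proj A.
\]
We consider the following two conditions.
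\begin{itemize}
\item[(a)]
$V$ is reduced and of pure dimension $n\geq 1$, the ring $A$ is reduced, and $\Sigma$ is
smooth of dimension $n-1$.
\item[(b)]
Every irreducible component of $V$ is ruled, and every singular point of $V$ is
insignificant.
\end{itemize}
Under (a), the variety $V$ is smooth along $\Sigma$, so it has finitely many singular
points.

\begin{lemma}\label{blowup_lem}
Assume \textup{(a)}. Let $R=\C[[t,y]]/(F_1,\dots,F_l)$ be a one-parameter deformation of
the vertex of $\Spec A$. Suppose that there is $s\in t\C[[t]]$ such that
\begin{equation}\label{normal_form}
F_i\in f_i(y,s)+t\cdot(y,s)^{d_i}\qquad(1\leq i\leq l).
\end{equation}
If $s=0$, or if \textup{(b)} holds, then every divisor over $R$ is ruled.
\end{lemma}

\begin{proof}
Let $\sZ\subset\sP$ be the blow-ups of $\Spec R\subset\Spec\C[[t,y]]$ along the ideal
$(y,s)$. Then $\sZ$ is reduced and flat over $\C[[t]]$. Let $\tilde{C}$ be the blow-up of
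$\Spec R/tR$ at its closed point. It is obtained from the total space of $\sO_\Sigma(-1)$
by completing $A$ at the vertex, so it is regular. We have $\tilde{C}\subset\sZ_0$.

Assume that $s=0$. On the chart of $\sP$ with coordinates $Y_j=y_j/y_1$, the function
$F_i/y_1^{d_i}$ vanishes on $\sZ$ and is congruent to $f_i(1,Y_2,\dots,Y_N,0)$ modulo $t$.
The other charts are similar. Hence $\sZ_0=\tilde{C}$. Thus $\sZ$ is regular along its
closed fiber $\Sigma$, which has codimension $2$, and
Lemma \ref{ruled_lem} \eqref{ruled_lem1} applies.

From now on, let $s=\varepsilon t^k$ with $\varepsilon$ a unit. On the chart $U_0$ of
$\sP$ with coordinates $Y_j=y_j/s$, we have $F_i/s^{d_i}\equiv f_i(Y_1,\dots,Y_N,1)$
modulo $t$. Up to renumbering, any other chart is the hypersurface $U_1:=(y_1Z=s)$ in the
regular scheme
\[
\sU:=\Spec\C[[t,y]][Y_2,\dots,Y_N][Z],
\]
where now $Y_j=y_j/y_1$ and $Z$ is a new variable. By \eqref{normal_form}, the function
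$F_i/y_1^{d_i}$ on $U_1$ is the restriction of a function $G_i$ on $\sU$ with
\[
G_i\equiv f_i(1,Y_2,\dots,Y_N,Z)\pmod t.
\]
Let $W\subset\sP_0$ be the subscheme defined by the functions $F_i/s^{d_i}$ and
$F_i/y_j^{d_i}$ on the respective charts. Then $\sZ_0\subset W$. We have
$W\cap U_0=V\setminus\Sigma$. The scheme $W\cap U_1$ is the base change to $\C[[y]]$ of the
divisor $(y_1Z=0)$ in $\A^1\times(V\cap(Y_1\neq 0))$. By (a), it follows that $W$ is
reduced. It is the union of $\tilde{C}$ and $V$, which meet along $\Sigma$.

\begin{claim}\label{glue_claim}
At every point of $\Sigma$, the local ring of $\sZ$ has the form in
Lemma \ref{ruled_lem} \eqref{ruled_lem2}. Moreover, $\sZ_0=W$.
\end{claim}

\begin{proof}[Proof of Claim \ref{glue_claim}]
Let $\xi\in\Sigma\cap U_1$ be a closed point. Since $V$ and $\Sigma$ are smooth at $\xi$,
we can renumber the $f_i$ so that $t,y_1,Z,G_1,\dots,G_{N-n}$ are part of a regular system
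of parameters of $\sO_{\sU,\xi}$. The ring $O:=\sO_{\sU,\xi}/(G_1,\dots,G_{N-n})$ is regular
of dimension $n+2$. The hypersurface ring $O':=O/(y_1Z-\varepsilon t^k)$ is regular in
codimension one, so it is a normal domain of dimension $n+1$.
The ring $\sO_{\sZ,\xi}$ is a quotient of $O'$. Its dimension is at least $n+1$, because
$\sZ$ is flat over $\C[[t]]$ and $\xi\in\tilde{C}\subset\sZ_0$.
Hence $\sO_{\sZ,\xi}=O'$. The first assertion follows by localization.

In particular, $\sZ_0$ and $W$ agree around $\Sigma$. Every irreducible component of $V$
meets the hyperplane section $\Sigma$. Therefore $\sZ_0$ contains all irreducible
components of $W$. Since $W$ is reduced, we get $\sZ_0=W$.
\end{proof}

Let $E$ be a divisor over $R$. Its center $\zeta$ lies in the closed fiber $V$ of $\sZ$.
If $\zeta\in\Sigma$, we apply Lemma \ref{ruled_lem} \eqref{ruled_lem2}.
If $\zeta\notin\Sigma$, then $\sZ_0=V$ around $\zeta$, and there are three cases.
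If $\zeta$ is a singular point of $V$, we apply (b) and
Lemma \ref{ruled_lem} \eqref{ruled_lem3}. If $\zeta$ is a generic point of $V$, then
$\sO_{\sZ,\zeta}$ is a discrete valuation ring, so $E$ is birational to a component of $V$
and is ruled by (b). Otherwise $\sO_{\sZ,\zeta}$ is regular of dimension at least $2$, and
we apply Lemma \ref{ruled_lem} \eqref{ruled_lem1}.
\end{proof}

The next singularity is on Shah's list \cite{Shah}. We include a proof that it satisfies
Definition \ref{insig_dfn}.

\begin{corollary}\label{E6_cor}
The vertex of the cone over a smooth plane cubic is insignificant.
\end{corollary}

\begin{proof}
Let $g(y_1,y_2,y_3)$ be the cubic form. Choose homogeneous polynomials $m_j$ which give a
basis of its Jacobian algebra. Their degrees $e_j$ are at most $3$. By versality, any
one-parameter deformation is given by an equation $F=g+\sum_js_jm_j$ with
$s_j\in t\C[[t]]$. If $s_j=0$ whenever $e_j<3$, we apply Lemma \ref{blowup_lem} with $s=0$.
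Otherwise, by Remark \ref{bc_rmk}, we may assume that
\[
k:=\min_{e_j<3}\frac{\ord s_j}{3-e_j}
\]
is an integer. For $e_j<3$, let $\gamma_j$ be the coefficient of $t^{k(3-e_j)}$ in $s_j$.
Not all $\gamma_j$ vanish. Then \eqref{normal_form} holds with $s=t^k$ and
$f:=g+\sum_{e_j<3}\gamma_jz^{3-e_j}m_j$.

The cubic surface $V=(f=0)$ is smooth along $z=0$, so it is normal. Suppose that it has a
triple point $(p:1)$. Then $f(y,1)=g(y-p)$. The quadratic part
$-\sum_ip_i\,\partial g/\partial y_i$ lies both in the Jacobian ideal and in the span of
the $m_j$, so it is zero. Hence $p=0$ and all $\gamma_j$ vanish, which is absurd.
Thus $V$ is not a cone, so it is rational and has only Du Val singularities \cite{BW}.
Condition (b) holds by Example \ref{basic_ex} \eqref{basic_ex3}, and
Lemma \ref{blowup_lem} applies.
\end{proof}

Write $A=\C[y]/I$. The space $T^1_A$ of first order deformations is a graded quotient of
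$\Hom(I,A)$. We recall Pinkham's theorem on graded versal deformations.

\begin{thm}[{\cite[\S 2]{Pin}}]\label{pinkham_thm}
Assume \textup{(a)}. Let $\nu_1,\dots,\nu_\tau$ be the degrees of a homogeneous basis of
$T^1_A$, and let $s_j$ be a variable of degree $-\nu_j$. Then $A$ has a formal versal
deformation over a quotient of $\C[[s_1,\dots,s_\tau]]$ which is defined by series
$\Phi_i\in\C[y][[s_1,\dots,s_\tau]]$ such that $\Phi_i(y,0)=f_i(y,0)$ and every monomial of
$\Phi_i$ has degree $d_i$.
\end{thm}

Since $\Spec A$ is smooth outside the vertex, this deformation is also versal for the
completion of $A$ at the vertex.

\begin{proposition}\label{cone_prop}
Assume \textup{(a)} and \textup{(b)}, and assume that $z$ is not a zero divisor in $B$.
If $\dim(T^1_A)_{-1}=1$ and $(T^1_A)_\nu=0$ for all $\nu\leq-2$, then the vertex of
$\Spec A$ is insignificant.
\end{proposition}

\begin{proof}
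In Theorem \ref{pinkham_thm}, we may assume that $\deg s_1=1$ and $\deg s_j\leq 0$ for
$j\geq 2$. Then $f_i'(y,z):=\Phi_i(y,z,0,\dots,0)$ is a homogeneous polynomial of degree
$d_i$, and every monomial of $\Phi_i$ has degree at least $d_i$ in the variables $y,s_1$.
By versality, any one-parameter deformation of the vertex is of the form
$\C[[t,y]]/(F_1,\dots,F_l)$, where $F_i=\Phi_i(y,s_1(t),\dots,s_\tau(t))$ with
$s_j(t)\in t\C[[t]]$. Hence
\begin{equation}\label{versal_form}
F_i\in f_i'(y,s_1(t))+t\cdot(y,s_1(t))^{d_i}.
\end{equation}
In view of Lemma \ref{blowup_lem}, it remains to identify the variety defined by the
$f_i'$.

We apply \eqref{versal_form} to one particular deformation, namely the completion
$\hat{B}$ of $B$ at its vertex, with $t=z$. Let $\gamma$ be the coefficient of $t$ in the
corresponding series $s_1(t)$. Then $F_i\equiv f_i'(y,\gamma t)$ modulo $(y,t)^{d_i+1}$.
Thus $B$, which is the associated graded ring of $\hat{B}$, is a quotient of
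\[
B':=\C[y,t]/(f_1'(y,\gamma t),\dots,f_l'(y,\gamma t)).
\]
Since $B'/tB'=A$ and $z$ is not a zero divisor in $B$, we have
\[
\dim B'_k\leq\sum_{j\leq k}\dim A_j=\dim B_k
\]
for all $k$. Therefore $B\simeq B'$. If $\gamma=0$, then $B\simeq A[t]$, so $\Spec A$ is
an open subset of $V$ and the assertion is part of (b). If $\gamma\neq 0$, then the $f_i'$
define a variety isomorphic to $V$. Hence they satisfy (a) and (b), and
Lemma \ref{blowup_lem} applies to every one-parameter deformation.
\end{proof}

\section{Counterexamples}\label{counter_section}

This section contains the proof of Theorem \ref{mainthm} \eqref{mainthm1}.
We first find rings to which Proposition \ref{cone_prop} applies, and then we construct
the degenerations.

\subsection{Differentials of Veronese subrings}\label{step1}

The following lemma is needed only for $n\leq 2$. It is a form of the results on Gaussian
maps in \cite{Wah87, Wah97}, and we prove it directly.

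\begin{lemma}\label{veronese_lem}
Let $S=\C[x_0,\dots,x_r]$ with $\deg x_j=1$, and let $J\subset S$ be an ideal generated by
forms of degree at most $D$. Set $P:=S/J$ and $A:=P^{(D)}$. Then the natural map
$\Omega_A\to(\Omega_P)^{(D)}$ of modules of K\"ahler differentials is surjective in degrees
$k\geq 2$ and bijective in degrees $k\geq 3$.
\end{lemma}

\begin{proof}
First let $J=0$. Both modules are graded by monomials. Fix a monomial $\mu$ of degree $kD$
with $k\geq 2$, and let $\Lambda$ be the set of indices $j$ with $x_j\mid\mu$.
The $\mu$-part of the target has the basis $\mu\,dx_j/x_j$ for $j\in\Lambda$.
The $\mu$-part of the source is spanned by the elements $[\rho]:=(\mu/\rho)\,d\rho$, where
$\rho$ is a monomial of degree $D$ dividing $\mu$. For distinct $i,j\in\Lambda$, choose a
monomial $\lambda$ of degree $D-1$ dividing $\mu/(x_ix_j)$, and set
\[
\delta_{ij}(\lambda):=[\lambda x_i]-[\lambda x_j].
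\]
This element maps to $\mu(dx_i/x_i-dx_j/x_j)$. The coefficients of the image of any
$[\rho]$ have sum $D\neq 0$. This proves the surjectivity.

Let $k\geq 3$. If $\lambda\lambda'$ divides $\mu/(x_ix_j)$, then the Leibniz rule for
$(\lambda x_i)(\lambda'x_j)=(\lambda x_j)(\lambda'x_i)$ gives
$\delta_{ij}(\lambda)=\delta_{ij}(\lambda')$. For arbitrary choices $\lambda$ and
$\lambda'$, the monomial $\mu/(x_ix_j\operatorname{lcm}(\lambda,\lambda'))$ has degree at
least $D$. Let $\lambda''$ be a divisor of it of degree $D-1$. Then
$\delta_{ij}(\lambda)=\delta_{ij}(\lambda'')=\delta_{ij}(\lambda')$.
Thus $\delta_{ij}$ does not depend on $\lambda$. For distinct $i,j,h\in\Lambda$, we can
take $\lambda$ dividing $\mu/(x_ix_jx_h)$, and we get $\delta_{ij}+\delta_{jh}=\delta_{ih}$.
Any two divisors of $\mu$ of degree $D$ are joined, through such divisors, by moves
$\rho\mapsto\rho x_i/x_j$. Hence the $\mu$-part of the source is spanned by one $[\rho]$
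and by $|\Lambda|-1$ of the $\delta_{ij}$. This proves the injectivity.

Now let $J$ be arbitrary. The surjectivity follows from the case $J=0$. Let $k\geq 3$.
By the case $J=0$, it suffices to show that $(J\Omega_S+S\,dJ)_{kD}$ lies in the image $L$
of $J^{(D)}\Omega_{S^{(D)}}+S^{(D)}dJ^{(D)}$. This space is spanned by elements
$gb\,dx_j$ and $b\,dg$, where $g\in J$ has degree at most $D$ and $b$ is a monomial.
In both cases, write $b=b'b''$ with $\deg(gb')=D$. In the first case, $b''dx_j$ has degree
$(k-1)D$, so it comes from $\Omega_{S^{(D)}}$. Hence $(J\Omega_S)_{kD}\subset L$.
In the second case, $b\,dg=b''d(gb')-gb''db'\in L$.
\end{proof}

\subsection{Deformations of negative degree}\label{step2}

Let $S$ be a polynomial ring in $n+c$ variables of positive weights, and let
$g_1,\dots,g_c\in S$ be a homogeneous regular sequence, where $n,c\geq 1$.
Set $D:=\deg g_c$ and
\[
P:=S/(g_1,\dots,g_c),\qquad B:=\bigl(S/(g_1,\dots,g_{c-1})\bigr)^{(D)},
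\qquad z:=g_c\in B_1.
\]
Then $z$ is not a zero divisor in $B$, and $A:=B/zB$ is equal to $P^{(D)}$.
As before, we put $V:=\Proj B$ and $\Sigma:=\Proj A$. We impose the following conditions.
\begin{itemize}
\item[(i)]
The algebra $S^{(D)}$ is standard. The weights of the variables and the degrees of
$g_1,\dots,g_{c-1}$ are less than $D$.
\item[(ii)]
$\Spec P\setminus\{0\}$ is smooth, and $\Gm$ acts freely on it.
\item[(iii)]
The sum of the degrees of $g_1,\dots,g_c$ minus the sum of the weights is equal to
$\alpha D$ for an integer $\alpha$.
\item[(iv)]
If $n\leq 2$, then all weights are equal to $1$ and $\alpha\geq 3-n$.
\end{itemize}

\begin{proposition}\label{T1_prop}
Assume \textup{(i)--(iv)}. Then $A$ is reduced and Gorenstein, it is normal if $n\geq 2$,
and condition \textup{(a)} holds. Moreover, $\dim(T^1_A)_{-1}=1$ and $(T^1_A)_\nu=0$ for
$\nu\leq-2$. Consequently, if $V$ satisfies \textup{(b)}, then the vertex of $\Spec A$ is
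insignificant.
\end{proposition}

\begin{proof}
The ring $P$ is a complete intersection with an isolated singularity. Hence it is reduced,
and it is normal if $n\geq 2$. By (iii), its canonical module is $P(\alpha D)$.
Passing to the Veronese subring commutes with local cohomology
(see \cite[Chapter 3]{GW}). Thus $A$ is Cohen--Macaulay with canonical module $A(\alpha)$.
As a ring of invariants of $P$, it is reduced, and normal if $n\geq 2$.
The ring $B$ is Cohen--Macaulay for the same reason, and it is reduced because $B/zB$ is.
The variety $\Sigma$ is smooth by (ii). This gives (a).

Since $A$ is reduced, we have $T^1_A=\Ext^1_A(\Omega_A,A)$, and similarly for $P$.
Put $M:=(\Omega_P)^{(D)}$, and let $\mm$ be the irrelevant ideal of $A$.
Graded local duality over $A$ and over $P$ gives
\[
(T^1_A)_\nu^*\simeq H^{n-1}_\mm(\Omega_A)_{\alpha-\nu},\qquad
(T^1_P)_{\nu D}^*\simeq H^{n-1}_\mm(M)_{\alpha-\nu}.
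\]
By (ii), the morphism $\Spec P\to\Spec A$ is \'etale outside the vertex. Hence the natural
map $\varphi\colon\Omega_A\to M$ has kernel and cokernel of finite length.
It follows that $H^i_\mm(\varphi)$ is bijective for $i\geq 2$, that $H^1_\mm(\varphi)$ is
bijective in each degree in which $\varphi$ is surjective, and that $H^0_\mm(\varphi)$ is
bijective in each degree in which $\varphi$ is bijective.
If $n\leq 2$ and $\nu<0$, then $\alpha-\nu\geq 4-n$ by (iv), so Lemma \ref{veronese_lem}
applies. Thus, for every $n$,
\[
(T^1_A)_\nu\simeq(T^1_P)_{\nu D}\qquad(\nu<0).
\]

The module $T^1_P$ is the cokernel of the Jacobian map
$\bigoplus_jP(w_j)\to\bigoplus_iP(\deg g_i)$, where the $w_j$ are the weights.
Let $\nu<0$. By (i), the source vanishes in degree $\nu D$. The target vanishes in this
degree if $\nu\leq-2$, and it is equal to $P_0=\C$ if $\nu=-1$.
The last assertion follows from Proposition \ref{cone_prop}.
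\end{proof}

\begin{example}\label{CY_ex}
Let $n\geq 3$, and let $g\in S=\C[x_0,\dots,x_n]$ define a smooth hypersurface of degree
$n+1$ in $\pr^n$. Take $c=1$ and $g_1=g$. Then (i)--(iv) hold with $\alpha=0$, and
$V=\pr^n$. Hence the vertex of $\Spec(S/(g))^{(n+1)}$ is insignificant.
\end{example}

\subsection{Choosing the singularities}\label{step3}

For each $n$, we now choose $S$, $g_1,\dots,g_{c-1}$ and $D$ such that $V$ satisfies (b).
In all cases, $g_c$ is a general element of $S_D$.

\medskip
\noindent\textbf{The case $n=1$.}
Let $S=\C[x_0,\dots,x_6]$, $c=6$ and $D=3$. For $1\leq i\leq 5$, let $g_i=\ell_i\ell_i'$,
where the ten linear forms $\ell_i,\ell_i'$ are general. Then $V\subset\pr^6$ is a union
of $32$ lines. Any seven of the linear forms are independent, so the singular points of
$V$ are nodes. Thus (b) holds by Example \ref{basic_ex} \eqref{basic_ex2}.
We have $\alpha=(10+3-7)/3=2$.

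\medskip
\noindent\textbf{The case $n=2$.}
Let $S=\C[x_0,\dots,x_3]$, $c=2$ and $D=5$. Let $g$ and $h$ be forms in $x_0,x_1,x_2$ which
define a smooth cubic and a quartic meeting transversally. Set $g_1:=x_3g+h$.
The quartic surface $V$ is rational. At a singular point of $V$, we have $g=h=0$ and
$x_3\,dg+dh=0$. Hence $(0:0:0:1)$ is the only singular point, and its local equation is
$g+h$. The Jacobian ideal of $g$ contains all forms of degree $4$, so $g$ is
$3$-determined. Thus this point is formally isomorphic to the vertex of the cone $(g=0)$,
and (b) holds by Corollary \ref{E6_cor}. We have $\alpha=(4+5-4)/5=1$.

\medskip
\noindent\textbf{The case $n\geq 3$.}
Put $m:=n+1$. Let $S=\C[x_0,\dots,x_n,u,v]$ with $\deg x_j=1$ and $\deg u=\deg v=m$.
Let $c=3$ and $D=3m$. Choose forms $g(x)$ and $h(x)$ of degrees $m$ and $2m$ such that
$(g=0)$ and $(g=h=0)$ are smooth complete intersections in $\pr^n$. Set
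\[
g_1:=g(x),\qquad g_2:=uv-h(x).
\]
A monomial whose degree is divisible by $m$ is a product of monomials of degree $m$, so
$S^{(D)}$ is standard. By the Jacobian criterion, $V$ is smooth where $x\neq 0$.
The locus $x=0$ in $V$ consists of two points, one with $u\neq 0$ and one with $v\neq 0$.
The open subset $(u\neq 0)$ of $V$ is dense and is isomorphic to
\[
\Spec\bigl(\C[x,v]/(g,\,v-h)\bigr)^{\mu_m}\simeq\Spec\bigl(\C[x]/(g)\bigr)^{(m)},
\]
where $\mu_m$ is the group of $m$-th roots of unity. The same holds for $(v\neq 0)$.
Hence $V$ is birational to $\pr^1\times(g=0)$, and its two singular points are
insignificant by Example \ref{CY_ex}. Thus (b) holds.
We have $\alpha=(m+2m+3m-3m)/3m=1$.

\medskip
In each case, (i), (iii) and (iv) hold. By Bertini's theorem, $\Sigma$ is smooth and avoids
the singular points of $V$. Hence, at each point of $\Spec P\setminus\{0\}$, some variable
of weight one is non-zero. It follows that $\Spec P\setminus\{0\}$ is a principal
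$\Gm$-bundle over $\Sigma$, which gives (ii).
By Proposition \ref{T1_prop}, the vertex of $\Spec A$ is insignificant.

\subsection{Constructing the degenerations}\label{step4}

We keep the choices of Section \ref{step3}. For $i<c$, choose $g_i^*\in S$ of the same
degree as $g_i$ such that, outside the origin, the scheme $(g_1^*=\dots=g_{c-1}^*=0)$ is
smooth of dimension $n+1$ and avoids the locus $x=0$. For $n\leq 2$, general forms have
this property. For $n\geq 3$, we take $g_1^*=u+v$ and $g_2^*=uv-\sum_jx_j^{2m}$. Set
\[
g_{i,t}:=(1-t)g_i+tg_i^*,\qquad V_t:=\Proj S/(g_{1,t},\dots,g_{c-1,t}).
\]
The above property is Zariski open in $t$. Hence there is a disc $\Delta$ around $0$ such
that it holds for all $t\in\Delta\setminus\{0\}$. For such $t$, the variety $V_t$ is smooth
of dimension $n$, and adjunction gives
\begin{equation}\label{adj}
\omega_{V_t}\simeq\sO_{V_t}((\alpha-1)D).
\end{equation}

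Let $T$ be a new variable of weight $D$, and define
\[
\sX:=(g_{1,t}=\dots=g_{c-1,t}=g_c-tT=0)\subset\Proj S[T]\times\Delta.
\]
For every $t\in\Delta$, these equations form a regular sequence in $S[T]$.
Thus $\sX\to\Delta$ is flat and projective. For $t\neq 0$, we can eliminate $T$, and we get
$X_t\simeq V_t$. The central fiber is
\[
X_0=\Proj P[T]=\Proj A[T],
\]
where $T$ has degree one in the last expression. This is the projective cone over the
smooth variety $\Sigma$. It is smooth outside the vertex $x$. Its divisor $(T=0)$ is
$\Sigma$, and $X_0\setminus\Sigma=\Spec A$.

\subsection{Conclusion}\label{step5}

By Proposition \ref{T1_prop}, the variety $X_0$ is reduced and Gorenstein, and it is normal
if $n\geq 2$. The point $x$ is insignificant by Section \ref{step3}, and $\sX$ is a
smoothing of it.

By \eqref{adj}, the canonical bundle of $X_t$ for $t\neq 0$ is trivial if $n\geq 2$, and it
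is $\sO_{X_t}(3)$ if $n=1$. In both cases $H^n(X_t,\sO_{X_t})\neq 0$, so that
$\Gr_F^0H^n_{\lim}\neq 0$.

On the other hand, the affine cone $X_0\setminus\Sigma$ is contractible, and $\Sigma$ is a
smooth divisor in the smooth locus of $X_0$. Hence we have a surjection of mixed Hodge
structures
\[
H^{n-2}(\Sigma)(-1)\simeq H^n_\Sigma(X_0)\twoheadrightarrow H^n(X_0).
\]
Therefore $\Gr_F^0H^n(X_0,\C)=0$, and the degeneration is not cohomologically
insignificant. By Theorem \ref{DB_thm}, the point $x$ is neither Du Bois nor
semi-log-canonical. In particular, it is singular.
This proves Theorem \ref{mainthm} \eqref{mainthm1}.

\section{Non-degenerate hypersurface singularities}\label{newton_section}

Let $N=n+1\geq 2$, and let $f=\sum_a f_ax^a\in\C\{x_1,\dots,x_N\}$ with $f(0)=0$.
The \emph{Newton polyhedron} $\Gamma$ of $f$ is the convex hull of the sets
$a+\R^N_{\geq 0}$ with $f_a\neq 0$. For a face $G$ of $\Gamma$, put
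$f_G:=\sum_{a\in G}f_ax^a$. The singularity $0\in(f=0)$ is \emph{convenient} if $\Gamma$
meets every coordinate axis. It is \emph{Newton non-degenerate} if, for every compact face
$G$, the scheme $(f_G=0)$ is smooth in the torus $(\C^*)^N$. In the same way, a Laurent
polynomial is \emph{non-degenerate} if this holds for all faces of its Newton polytope,
including the polytope itself. We write $\one:=(1,\dots,1)$.

\begin{thm}[{\cite{Kho}}]\label{kho_thm}
Let $\phi$ be a non-degenerate Laurent polynomial in $N\geq 2$ variables whose Newton
polytope $Q$ has dimension $N$. Then $(\phi=0)\subset(\C^*)^N$ is irreducible, and its
geometric genus is the number of interior lattice points of $Q$.
\end{thm}

\begin{proposition}\label{newton_prop}
Let $0\in(f=0)$ be convenient and Newton non-degenerate. If $\one\notin\Gamma$, then there
are a smoothing $R$ and a divisor over $R$ of positive geometric genus.
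\end{proposition}

\begin{proof}
There is $\rho>1$ such that $\rho\one$ lies in the relative interior of a proper face $G$
of $\Gamma$. Since $f$ is convenient, every non-compact proper face lies in a coordinate
hyperplane. Hence $G$ is compact. Choose $w\in\Z_{>0}^N$ such that $\langle w,\cdot\rangle$
attains its minimum $d$ on $\Gamma$ exactly along $G$. Then $\sum_iw_i=d/\rho<d$.
For general $b_0,\dots,b_N\in\C$, set
\[
F:=f+\sum_{i=1}^Nb_it^{d-w_i}x_i+b_0t^d,\qquad R:=\C[[t,x]]/(F).
\]
By Sard's theorem applied to the parameter $b_0$, the hypersurface $(F=0)$ is smooth where
$t\neq 0$. Thus $R$ is a smoothing.

Put $\xi_i:=x_i/t^{w_i}$. The ring $R[\xi_1,\dots,\xi_N]$ is an affine chart of the blow-up
of the ideal $(t^d,t^{d-w_1}x_1,\dots,t^{d-w_N}x_N)$. The central fiber of this chart lies
over the closed point of $\Spec R$. It is the hypersurface in $\A^N$ defined by
\[
\phi:=f_G(\xi)+\sum_{i=1}^Nb_i\xi_i+b_0.
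\]
The Newton polytope $Q$ of $\phi$ is the convex hull of $G$, the origin and the standard
basis vectors $e_1,\dots,e_N$. For small $\epsilon>0$, the expression
\[
\one=\frac{1-\epsilon}{\rho}\,(\rho\one)+\epsilon\sum_{i=1}^Ne_i
+\Bigl(1-\frac{1-\epsilon}{\rho}-N\epsilon\Bigr)\cdot 0
\]
is a convex combination with positive coefficients. Hence $\one$ is an interior point of
$Q$.

The polynomial $\phi$ is non-degenerate. Indeed, a face of $Q$ contained in $G$ is a
compact face of $\Gamma$, and there we use the hypothesis on $f$. Any other face contains
one of $0,e_1,\dots,e_N$. The corresponding coefficient is general, so the condition for
this face follows from generic smoothness.
By Theorem \ref{kho_thm}, the variety $(\phi=0)\subset(\C^*)^N$ has positive geometric
genus. The blow-up is regular along this variety. Hence its closure in the normalized
blow-up is the required divisor over $R$.
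\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} \eqref{mainthm2}]
A variety of positive geometric genus is not uniruled. Hence, if $0\in X:=(f=0)$ is
insignificant, then $\one\in\Gamma$ by Proposition \ref{newton_prop}.
A regular subdivision of the dual fan of $\Gamma$ gives a log resolution of the pair
$(\C^N,X)$ over a neighborhood of the origin \cite{Var}. The toric divisor with primitive
vector $w$ has log discrepancy
\[
\langle w,\one\rangle-\min_{a\in\Gamma}\langle w,a\rangle\geq 0.
\]
Thus $(\C^N,X)$ is log canonical at the origin, and $0\in X$ is semi-log-canonical by
adjunction. The last assertion follows from Theorem \ref{DB_thm}.
\end{proof}

\end{document}
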